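\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{dfn*}{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\F}{\mathbb{F}}

\keywords{Engel elements, locally finite $p$-groups, affine groups}
\subjclass[2020]{20F45, 20F50}

\begin{document}

\title[An elementary left 3-Engel element]{An elementary example of a left 3-Engel element whose normal closure is not nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for every prime $p$, some locally finite $p$-group has a left $3$-Engel element with non-nilpotent normal closure. The same method handles the particular group that Hadjievangelou, Noce and Traustason introduced for this purpose.
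\end{abstract}

\maketitle

\section{Introduction}

An element $x$ of a group $G$ is called left $n$-Engel if $[g,{}_{n}x]=1$ for all $g\in G$, and right $n$-Engel if $[x,{}_{n}g]=1$ for all $g\in G$. Here $[g,h]=g^{-1}h^{-1}gh$, longer commutators are left-normed, and $[g,{}_{n}x]=[g,x,\ldots,x]$ with $n$ copies of $x$. One would like to know what these conditions say about the normal closure $\langle x\rangle^{G}$. For a left $2$-Engel element it is abelian. For a left $3$-Engel element of odd order it is locally nilpotent, by a theorem of Jabara and Traustason \cite{JT}; see \cite{HT2} for an extension.

Newell \cite{New} showed that the normal closure of a right $3$-Engel element has nilpotency class at most $3$. On the left, nilpotence can fail altogether. Noce, Tracey and Traustason \cite{NTT} found a counterexample among locally finite $2$-groups, which was extended to an infinite family in \cite{HT1}. Hadjievangelou, Noce and Traustason \cite{HNT} then proved that there is a counterexample among locally finite $p$-groups for every odd prime $p$. All of these constructions pass through Lie algebras, and the one for odd primes requires a long analysis of the relations in a graded Lie algebra.

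We prove the theorem of \cite{HNT}, together with the case $p=2$, by a direct calculation with affine maps of a commutative ring. Our element $x$ is multiplication by $1+z$, where $z^{2}=0$. The equation $z^{2}=0$ gives the Engel condition, and the normal closure is not nilpotent because products of distinct conjugates of $z$ are non-zero. No earlier result on Engel elements is used.

The ingredients are familiar. Commuting variables of square zero appear in \cite{NTT,HT1} in the form of a ``modified union'' of sets, and it is classical that a cyclic subnormal subgroup can have a non-nilpotent normal closure (see the discussion of Baer and Fitting groups in \cite{Rob}). Our point is that so plain a group already satisfies the left $3$-Engel condition at $x$.

Section 2 contains the example and the complete proof of the theorem. The other two sections are not needed for that proof. They recover the more specific result of \cite{HNT}, that a certain group $\Gamma$ given by generators and relations is also an example. The group $\Gamma$ and the notion of type are taken from \cite{HNT}. We verify the Engel condition for $\Gamma$ in Section 3, and in Section 4 we obtain non-nilpotence from an action of $\Gamma$ on an exterior algebra.

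\section{The group $G$}

Let $p$ be any prime and let $R$ be a commutative $\F_{p}$-algebra with $1$. Maps act on the right. For $s\in R$ and a unit $u\in R$, consider the permutations
$$\tau(s):r\mapsto r+s,\qquad \mu(u):r\mapsto ru$$
of $R$. The translations $\tau(s)$ form an abelian group, and so do the multiplications $\mu(u)$. If $\sigma$ is an automorphism of $R$, then
\begin{equation}\label{conj}
\tau(s)^{\mu(u)}=\tau(su),\qquad \tau(s)^{\sigma}=\tau(s^{\sigma}),\qquad \mu(u)^{\sigma}=\mu(u^{\sigma}).
\end{equation}
Hence the maps $\mu(u)\tau(s)$ form a metabelian group $\Aff(R)$, normalised by every automorphism of $R$. If $z^{2}=0$, then $(1+z)^{p}=1$ and
\begin{equation}\label{comm}
[\tau(s),\mu(1+z)]=\tau(sz).
\end{equation}

Now take an infinite elementary abelian $p$-group $K$, written additively, and put
$$R=\F_{p}[z_{k}:k\in K]/(z_{k}^{2}:k\in K).$$
We regard $K$ as a group of automorphisms of $R$, where $l\in K$ sends $z_{k}$ to $z_{k+l}$. Write $x_{k}=\mu(1+z_{k})$ and define
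$$x=x_{0},\qquad G=\langle \tau(1),\,x,\,K\rangle .$$
By \eqref{conj}, each $x_{k}$ is a conjugate of $x$ in $G$.

\begin{thm}\label{main}
The group $G$ is a locally finite $p$-group, $x$ is a left $3$-Engel element of $G$, and $\langle x\rangle^{G}$ is not nilpotent.
\end{thm}

\begin{proof}
Every finite subset of $G$ lies in $\langle\tau(1),x,L\rangle$ for some finite subgroup $L$ of $K$. Let $R_{L}$ be the subalgebra with $1$ generated by the $z_{l}$ with $l\in L$; it is finite. The groups $\tau(R_{L})$, $\langle x_{l}:l\in L\rangle$ and $L$ are finite $p$-groups, and by \eqref{conj} each is normalised by those listed after it. Their product is therefore a finite $p$-group, and it contains $\langle\tau(1),x,L\rangle$.

Let $g\in G$. Since $G$ normalises $\Aff(R)$, we have $[g,x]=\mu(u)\tau(s)$ for some $u$ and $s$. As $\mu(u)$ commutes with $x$, formula \eqref{comm} gives
$$[g,x,x]=[\tau(s),x]=\tau(sz_{0}),\qquad [g,x,x,x]=\tau(sz_{0}^{2})=1.$$

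Finally, for any $n\geq 1$ choose distinct $k_{1},\ldots,k_{n}\in K$. By \eqref{comm},
$$[\tau(1),x_{k_{1}},\ldots,x_{k_{n}}]=\tau(z_{k_{1}}\cdots z_{k_{n}})\neq 1.$$
Since $[\tau(1),x_{k_{1}}]$ and all the $x_{k_{i}}$ belong to $\langle x\rangle^{G}$, this element lies in $\gamma_{n}(\langle x\rangle^{G})$. Thus $\langle x\rangle^{G}$ is not nilpotent.
\end{proof}

\begin{rem*}
As in \cite{HNT}, the element $x$ has order $p$ and its normal closure is metabelian. Moreover $G\leq \Aff(R)K$ is soluble of derived length at most $3$, and this is the least possible. Indeed, if $y$ is a left $3$-Engel element of a metabelian group $M$, then $\langle y\rangle^{M}\leq\langle y\rangle M'$ and $\gamma_{4}(\langle y\rangle M')=[M',y,y,y]=1$.
\end{rem*}

\section{The group $\Gamma$}

We turn to the group studied in \cite{HNT}. From now on $x$ denotes one of its generators, and $p$ is still an arbitrary prime.

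\begin{dfn*}
A \emph{simple commutator} is a formal expression built from the letters $x,a_{1},a_{2},\ldots$ by repeatedly taking commutators; single letters are included. Its \emph{type} is determined by the rules $t(x)=-2$, $t(a_{i})=1$ and $t([u,v])=t(u)+t(v)$.
\end{dfn*}

Let $\Gamma$ be the group generated by $x,a_{1},a_{2},\ldots$ subject only to the following conditions:
\begin{enumerate}
\item each $\langle a_{i}\rangle^{\Gamma}$ is abelian;
\item $\langle x\rangle^{\Gamma}$ is metabelian;
\item the $p$th power of each generator is trivial;
\item $w=1$ for every simple commutator $w$, other than the letter $x$, with $|t(w)|\geq 2$.
\end{enumerate}

\begin{rem*}
In $\Gamma_{n}=\langle x,a_{1},\ldots,a_{n}\rangle$, the normal closures of $a_{1},\ldots,a_{n}$ are elementary abelian $p$-groups, and their product has index dividing $p$. So $\Gamma_{n}$ is a finitely generated soluble $p$-group and hence finite. Thus $\Gamma$ is a locally finite $p$-group.
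\end{rem*}

\begin{pr}\label{engel}
We have $[g,x,x,x]=1$ for all $g\in\Gamma$.
\end{pr}

\begin{proof}
Put $N=\langle x\rangle^{\Gamma}$ and $C=\{u\in N:[u,x,x]=1\}$. As $[g,x]\in N$, it is enough to show that $C=N$.

By (2), $N'$ is abelian, and the automorphisms of $N'$ induced by elements of $N$ commute with one another. The identity $[uv,x]=[u,x]^{v}[v,x]$ therefore gives
$$[uv,x,x]=[u,x,x]^{v}\,[v,x,x]\qquad (u,v\in N).$$
So $C$ is closed under products, and it is a subgroup because $\Gamma$ is periodic.

The simple commutators $w$ in which $x$ occurs generate $N$. Indeed, they lie in $N$ and include $x$, and the subgroup they generate is normal, since $w^{y}=w[w,y]$ for each generator $y$ and $y$ has finite order. For any such $w$, either $t(w)\geq 2$ or $t([w,x,x])\leq -3$. In both cases (4) shows that $w\in C$. Hence $C=N$.
\end{proof}

\section{The normal subgroup $\langle x\rangle^{\Gamma}$}

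To see that $\langle x\rangle^{\Gamma}$ is not nilpotent, we repeat the construction of Section 2 with a different ring. Let $\Lambda$ be the exterior algebra over $\F_{p}$ on the generators $\theta,\eta,\xi_{2},\xi_{3},\ldots$, and let $R$ now be its even part, which is commutative. For $i\geq 2$, let $\sigma_{i}$ be the automorphism of $\Lambda$ with
$$\theta\mapsto\theta+\xi_{i}\quad\text{if $i$ is even},\qquad \eta\mapsto\eta+\xi_{i}\quad\text{if $i$ is odd},$$
that fixes all the other generators. The $\sigma_{i}$ commute, satisfy $\sigma_{i}^{p}=1$ and preserve $R$. We regard them as automorphisms of $R$.

By a \emph{monomial} we mean, up to sign, a product of an even number of distinct generators; the empty product is allowed. The \emph{height} $h(m)\in\{0,1,2\}$ of a monomial $m$ is the number of its factors that belong to $\{\theta,\eta\}$. Put $m_{i}=m^{\sigma_{i}}-m$. This is zero if $m$ contains $\xi_{i}$, or if $m$ does not contain the generator moved by $\sigma_{i}$. Otherwise it is the monomial of height $h(m)-1$ obtained by replacing that generator with $\xi_{i}$.

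If $n$ is a monomial with two factors, then $n^{2}=nn_{i}=0$, because a non-zero $n_{i}$ shares a factor with $n$. Thus $(1+n)^{-1}(1+n)^{\sigma_{i}}=1+n_{i}$. For such $n$ and any monomial $m$, formulas \eqref{conj} and \eqref{comm} give
\begin{equation}\label{table}
[\tau(m),\mu(1+n)]=\tau(mn),\quad [\tau(m),\sigma_{i}]=\tau(m_{i}),\quad [\mu(1+n),\sigma_{i}]=\mu(1+n_{i}).
\end{equation}

\begin{dfn*}
With $m$ and $n$ as above, we call the permutations $\tau(m)$, $\mu(1+n)$ and $\sigma_{i}$ \emph{elementary}, and give them the types $1-h(m)$, $-h(n)$ and $1$ respectively. An elementary permutation \emph{involves} $\xi_{i}$ if it is $\sigma_{i}$ or its monomial contains $\xi_{i}$.
\end{dfn*}

\begin{lem}\label{elem}
Let $b$ and $c$ be elementary, with $[b,c]\neq 1$.
\begin{enumerate}
\item[(a)] The commutator $[b,c]$ is elementary. Its type is the sum of the types of $b$ and $c$, and belongs to $\{-1,0,1\}$.
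\item[(b)] If $b$ involves $\xi_{i}$, then $[b,c]$ involves $\xi_{i}$ and $c$ does not.
\end{enumerate}
\end{lem}

\begin{proof}
Elementary permutations of the same kind commute. Reversing the order in a commutator of \eqref{table} only changes the sign of the resulting monomial. So it suffices to inspect \eqref{table}.

The types add because $h(mn)=h(m)+h(n)$ and $h(m_{j})=h(m)-1$ whenever these monomials are non-zero. The only elementary permutations with type outside $\{-1,0,1\}$ are $\mu(1\pm\theta\eta)$, and they do not arise since $h(n_{j})\leq 1$. This proves (a).

For (b), a non-zero $mn$ contains all the factors of $m$ and $n$, which then have no factor in common. A non-zero $m_{j}$ contains $\xi_{j}$ and every $\xi_{i}$ occurring in $m$, and $m$ then does not contain $\xi_{j}$. The same applies to $n_{j}$.
\end{proof}

Let $H=\langle\mu(1+\theta\eta),\tau(1),\sigma_{2},\sigma_{3},\ldots\rangle$.

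\begin{pr}\label{hom}
There is a homomorphism $\Gamma\to H$ with
$$x\mapsto\mu(1+\theta\eta),\qquad a_{1}\mapsto\tau(1),\qquad a_{i}\mapsto\sigma_{i}\quad(i\geq 2).$$
\end{pr}

\begin{proof}
We check the four conditions in $H$. Condition (3) is clear, and (2) holds because $H$ normalises the metabelian group $\Aff(R)$.

For (1), the conjugates of $\tau(1)$ are translations and so commute. Let $i\geq 2$. By Lemma \ref{elem}, the elementary permutations $b$ involving $\xi_{i}$ generate an abelian group $A_{i}$, and $b^{c}=b[b,c]\in A_{i}$ for each generator $c$ of $H$. These generators have finite order, so $H$ normalises $A_{i}$. Hence $\langle\sigma_{i}\rangle^{H}\leq A_{i}$ is abelian.

For (4), each letter is sent to an elementary permutation of the same type. By Lemma \ref{elem}(a) and induction, the value in $H$ of a simple commutator $w$ is either trivial or elementary of type $t(w)$. In the latter case $|t(w)|\leq 1$, unless $w$ is the letter $x$.
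\end{proof}

\begin{thm}
In the locally finite $p$-group $\Gamma$, the element $x$ is left $3$-Engel and $\langle x\rangle^{\Gamma}$ is not nilpotent.
\end{thm}

\begin{proof}
In view of Proposition \ref{engel}, only the last assertion remains. For $j\geq 1$, let $y_{j}=[x,a_{2j},a_{2j+1}]\in\langle x\rangle^{\Gamma}$. By \eqref{table}, the homomorphism of Proposition \ref{hom} sends $y_{j}$ to $\mu(1+\xi_{2j}\xi_{2j+1})$. For every $r\geq 1$, it therefore sends
$$[a_{1},y_{1},\ldots,y_{r}]\in\gamma_{r}(\langle x\rangle^{\Gamma})$$
to $\tau(\xi_{2}\xi_{3}\cdots\xi_{2r+1})\neq 1$.
\end{proof}

\end{document}
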